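\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dive}{div}

\title{A short proof of the boundedness of $L^p$ eigenfunctions on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonorino, Klaser and Telichevesky proved that, on a complete Riemannian manifold with an isoperimetric function $H$ such that $s/H(s)^2$ is integrable at zero, every $\lambda$-eigenfunction $w\in L^p$, $p\ge2$, satisfies $\|w\|_\infty\le C(\lambda,p,H)\|w\|_p$. We obtain this theorem, with the same explicit constant, from the classical bound for the torsion function of a smooth bounded set and one integration by parts. The argument also covers $1<p<2$.
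\end{abstract}

\section{Introduction}

Let $U$ be an open subset of a complete connected Riemannian manifold $M$, and let $\lambda>0$. By a $\lambda$-eigenfunction of $U$ we mean a nonzero solution $w\in C^2(U)\cap C^0(\overline U)$ of
\begin{equation}\label{eq}
-\Delta w=\lambda w\ \text{ in }U,\qquad w=0\ \text{ on }\partial U,
\end{equation}
the second condition being void if $U=M$. When $\overline U$ is not compact, $w$ can be unbounded even if it lies in $L^2(U)$, and one looks for geometric conditions that exclude this.

For manifolds of finite volume, A. Cianchi and V. G. Maz'ya \cite{CM} found an essentially sharp condition on the isoperimetric profile under which $\|w\|_\infty\le C\|w\|_2$. Their method uses rearrangements and isocapacitary inequalities; see also \cite{BCM} for a quasilinear version, again in finite volume. L. P. Bonorino, P. K. Klaser and M. Telichevesky \cite[Theorem 2.2]{BKT} allowed infinite volume and all $L^p$ norms with $p\ge2$. They first treat bounded domains, by comparison with the torsion function, that is, the solution of $-\Delta\tau=1$ with zero boundary values. This comparison involves $\|w\|_\infty$, so it cannot be applied to a function not yet known to be bounded. They therefore bound from below the first eigenvalue of a superlevel set of $w$, solve auxiliary problems on an exhaustion of that set, and take a weak limit. The limit is identified with $w$ through a global $H^1$ estimate and a uniqueness lemma of Brezis--Oswald type. We know of no other proof in this generality.

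In this note we compare $w$ itself with the function $\phi=1+\lambda K\tau$, where $K$ is a number fixed in advance and not the unknown supremum of $w$. On every smooth bounded set of small volume, $\phi$ stays below $K$ by a fixed margin. With $w$ suitably normalized, one integration by parts turns this margin into
$$\int_{U\cap B_{R/2}}(w-K)^+\,dV=O(R^{-2}),$$
and so $w\le K$. Boundedness and the explicit estimate are thus proved together. There is no preliminary version for bounded domains, and no use of spectral theory, approximating solutions, weak compactness, global $H^1$ bounds or uniqueness for the limit problem. Of the five auxiliary results in \cite{BKT}, only the smooth bounded case of the first is needed, and we include its proof.

The tools are known. The torsion bound is \cite[Lemma 2.3]{BKT}, and its proof is the classical level set argument, found for instance in G. Talenti \cite{Ta}. The form of $\phi$ comes from \cite[Proposition 2.5]{BKT}, where $K=\|w\|_\infty$; that proposition follows \cite{BM}. Dividing by a positive supersolution and testing with a cutoff is a standard way to prove Liouville theorems: see \cite{BCN,PRS}, and S.-T. Yau \cite{Yau} for the cutoff argument in $L^p$. What we add is the observation that fixing $K$ beforehand makes these tools sufficient, with no need for the comparison functions to converge.

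\section{Main result}

We write $|\cdot|$ both for the volume of a set and for the area of a hypersurface, and $u^+=\max\{u,0\}$.

\begin{definition}
A measurable function $H:[0,|M|)\to[0,\infty)$ is an isoperimetric function on $M$ if $H(|\Omega|)\le|\partial\Omega|$ for every smooth open set $\Omega\subset\subset M$ with $|\Omega|<|M|$. Its associated isoperimetric function (a.i.f.) is
$$H_a(t)=\int_0^t\frac{s}{H(s)^2}\,ds,\qquad 0\le t<|M|.$$
We say that the a.i.f.\ is well defined if all these integrals are finite.
\end{definition}

A well-defined a.i.f.\ is continuous and strictly increasing, and vanishes at $0$. In particular, given $\lambda>0$, we have $\lambda H_a(m)<1$ for all small $m>0$.

\begin{theorem}\label{main}
Let $M$ be a complete connected Riemannian manifold carrying an isoperimetric function $H$ with well-defined a.i.f. Let $U\subset M$ be open, $\lambda>0$ and $2\le p<\infty$. If $m\in(0,|M|)$ and $\lambda H_a(m)<1$, then every $\lambda$-eigenfunction $w\in L^p(U)$ is bounded, and
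\begin{equation}\label{general}
\|w\|_\infty\le\frac{m^{-1/p}}{1-\lambda H_a(m)}\,\|w\|_p.
\end{equation}
In particular,
\begin{equation}\label{explicit}
\|w\|_\infty\le2\left(H_a^{-1}\Big(\frac1{2\lambda}\Big)\right)^{-1/p}\|w\|_p.
\end{equation}
\end{theorem}

Inequality \eqref{explicit} is the estimate of \cite{BKT}, and is the case $\lambda H_a(m)=1/2$ of \eqref{general}. If $H_a$ never reaches $1/(2\lambda)$, letting $m\to|M|$ in \eqref{general} gives \eqref{explicit} with $H_a^{-1}(1/(2\lambda))$ read as $|M|$. No smoothness of $\partial U$ is assumed.

\subsection{A lemma}

The isoperimetric inequality is used only here. Let $\Omega\subset\subset M$ be a nonempty smooth open set with $|\Omega|<|M|$. Every component of $\Omega$ has nonempty boundary, so there is a unique $\tau\in C^\infty(\overline\Omega)$ with $-\Delta\tau=1$ in $\Omega$ and $\tau=0$ on $\partial\Omega$. This is the torsion function of $\Omega$.

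\begin{lemma}\label{torsion}
The torsion function satisfies $0\le\tau\le H_a(|\Omega|)$.
\end{lemma}

\begin{proof}
The maximum principle gives $\tau\ge0$. The set $T$ of regular values of $\tau$ in $(0,\max\tau)$ is open, and has full measure by Sard's theorem. The function $\mu(t)=|\{\tau>t\}|$ is strictly decreasing and $C^1$ on $T$. For $t\in T$, the coarea formula and the divergence theorem give
$$-\mu'(t)=\int_{\{\tau=t\}}\frac{da}{|\nabla\tau|},\qquad \mu(t)=\int_{\{\tau=t\}}|\nabla\tau|\,da.$$
By the Cauchy--Schwarz inequality, $H(\mu(t))^2\le|\{\tau=t\}|^2\le-\mu'(t)\mu(t)$. Substituting $s=\mu(t)$, we conclude that
\[
\max\tau=\int_Tdt\le\int_T\frac{-\mu'(t)\mu(t)}{H(\mu(t))^2}\,dt
=\int_{\mu(T)}\frac{s}{H(s)^2}\,ds\le H_a(|\Omega|).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\theta=\lambda H_a(m)<1$ and fix any $K>1/(1-\theta)$, so that
$$\delta:=K-(1+\theta K)>0.$$
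Since $w$ may be multiplied by a constant of either sign, \eqref{general} follows once we show that
$$\|w\|_p^p<m\quad\text{implies}\quad w\le K.$$
Assume then that $\|w\|_p^p<m$, and let $E=\{x\in U: w(x)\ge1\}$. This set is closed in $M$, because $w$ vanishes continuously on $\partial U$, and
\begin{equation}\label{cheb}
|E|\le\int_Ew^2\,dV\le\int_Ew^p\,dV<m.
\end{equation}
If $E$ is empty there is nothing to prove. Otherwise fix $o\in E$ and $R>0$, and let $\eta=(1-d(o,\cdot)/R)^+$.

As $M$ is complete, $E\cap\overline{B_R(o)}$ is a compact subset of $U$. By \eqref{cheb} it lies in a smooth open set $\Omega\subset\subset U$ with $|\Omega|<m$ (take a regular superlevel set of a bump function supported in a small neighborhood). Let $\tau$ be the torsion function of $\Omega$ and put $\phi=1+\lambda K\tau$. By Lemma \ref{torsion},
\begin{equation}\label{margin}
1\le\phi\le1+\theta K=K-\delta,
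\end{equation}
and by \eqref{eq},
\begin{equation}\label{identity}
\dive\Big(\phi^2\,\nabla\frac w\phi\Big)=\phi\,\Delta w-w\,\Delta\phi=\lambda(K-\phi)\,w\quad\text{in }\Omega.
\end{equation}

Let $f=(w/\phi-1)^+$, which vanishes outside $E$ because $\phi\ge1$. Then $\eta^2f$ is Lipschitz with compact support in $\Omega$. Multiplying \eqref{identity} by $\eta^2f$ and integrating by parts, we get
\begin{align*}
\lambda\int_\Omega(K-\phi)\,wf\,\eta^2\,dV
&=-\int_\Omega\phi^2\,\langle\nabla f,\nabla(\eta^2f)\rangle\,dV\\
&=\int_\Omega\phi^2\big(f^2|\nabla\eta|^2-|\nabla(\eta f)|^2\big)\,dV
\le\frac1{R^2}\int_Ew^2\,dV,
\end{align*}
where the last step uses $|\nabla\eta|\le1/R$ and $\phi f=(w-\phi)^+\le w\chi_E$. On the left, \eqref{margin} gives $K-\phi\ge\delta$ and $wf\ge\phi f\ge(w-K)^+$. Since $\eta^2(w-K)^+$ vanishes on $U\setminus\Omega$, it follows from \eqref{cheb} that
\begin{equation}\label{final}
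\lambda\delta\int_U\eta^2\,(w-K)^+\,dV\le\frac m{R^2}.
\end{equation}
Neither $\Omega$ nor $\phi$ appears in \eqref{final}. As $R\to\infty$, $\eta$ increases to $1$, so $\int_U(w-K)^+\,dV=0$. Hence $w\le K$. \qed

\bigskip

\noindent{\bf Remark:} Theorem \ref{main} also holds for $1<p<2$, with the same constants. We still have $|E|\le\int_Ew^p\,dV<m$, and only the test function changes. Write $q=w/\phi$ and replace $f$ by $g=\max\{q,1\}^{p-1}-1$. On $\{q>1\}$,
$$-\langle\nabla q,\nabla(\eta^2g)\rangle\le-(p-1)\eta^2q^{p-2}|\nabla q|^2+2\eta q^{p-1}|\nabla\eta||\nabla q|\le\frac{q^p|\nabla\eta|^2}{p-1}.$$
On the same set, $w\ge1$, $q\ge w/K$ and $\phi^2q^p\le K^2w^p$. So in place of \eqref{final} we obtain
$$\lambda\delta\int_{\{w>K\}}\eta^2\big((w/K)^{p-1}-1\big)\,dV\le\frac{K^2m}{(p-1)R^2},$$
and again $w\le K$.

\section{Application to Hadamard manifolds}

For each $n\ge2$ there is a constant $D(n)>0$ such that $|\partial\Omega|\ge D(n)|\Omega|^{1-1/n}$ for all smooth bounded open subsets $\Omega$ of any $n$-dimensional Hadamard manifold; see E. F. Beckenbach and T. Rad\'o \cite{BR} for $n=2$ and C. B. Croke \cite{Cr} for $n\ge3$. We may therefore take $H(s)=D(n)s^{1-1/n}$, for which
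$$H_a(t)=\frac{n\,t^{2/n}}{2D(n)^2},\qquad H_a^{-1}\Big(\frac1{2\lambda}\Big)=\left(\frac{D(n)^2}{n\lambda}\right)^{n/2}.$$
Theorem \ref{main} and the remark above now give \cite[Corollary 3.2]{BKT}, for a larger range of exponents.

\begin{corollary}
Let $U$ be an open subset of a Hadamard manifold of dimension $n\ge2$, and let $\lambda>0$ and $1<p<\infty$. Every $\lambda$-eigenfunction $w\in L^p(U)$ satisfies
$$\|w\|_\infty\le2\left(\frac{n\lambda}{D(n)^2}\right)^{n/(2p)}\|w\|_p.$$
\end{corollary}

\end{document}
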